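\documentclass[reqno,twoside,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\eps{\varepsilon}

\title[BV functions in Hilbert spaces: a short proof]{\bf A short proof of the
representation theorem for BV functions in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28C20, 28C05, 26E15, 49Q15}
\keywords{Bounded variation, differentiable measures, Riesz representation, Hilbert cube.}

\begin{document}

\begin{abstract}
We consider a separable Hilbert space $X$ with a Fomin differentiable probability
measure. We give a short proof of the theorem of Da Prato and Lunardi asserting that
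the derivative of a function with finite variation is a Borel measure on $X$. The proof
consists of one application of the Riesz Theorem in the Hilbert cube, followed by
dominated convergence. The same argument gives the vector valued derivative, under
weaker assumptions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we give a short proof of the basic representation theorem for functions
of bounded variation in a separable real Hilbert space $X$. The setting is that of
Da Prato and Lunardi \cite{DL}. We are given a Borel probability measure $\nu$ on $X$
and an operator $R\in\mathcal L(X)$, and $\nu$ is Fomin differentiable along the range
of $R^*$. Writing $C^1_b(X)$ for the space of bounded, continuously Fr\'echet
differentiable functions with bounded gradient, this reads as follows.

\begin{Hypothesis}
\label{hyp}
To each $z\in X$ there corresponds $v_z\in L^1(X,\nu)$ satisfying
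$$\int_X\langle R\nabla\varphi,z\rangle\,d\nu=\int_X v_z\varphi\,d\nu,
\quad \varphi\in C^1_b(X).$$
\end{Hypothesis}

In \cite{DL} the functions $v_z$ have finite moments of all orders, which will not be
needed here. If $u$ and $uv_z$ belong to $L^1(X,\nu)$, we set
\begin{equation}
\label{Tz}
T_z\varphi:=\int_X u\,(\langle R\nabla\varphi,z\rangle-v_z\varphi)\,d\nu,
\quad \varphi\in C^1_b(X),
\end{equation}
$$V_z(u):=\sup\{T_z\varphi:\;\varphi\in C^1_b(X),\;\|\varphi\|_\infty\leq 1\}.$$
The functional $-T_z$ is the weak derivative of $u$ along $R^*z$, and $V_z(u)$ is the
variation of $u$ in that direction. The theory rests on the following result,
\cite[Theorems 1.2 and 3.3]{DL}.

\begin{Theorem}
\label{main}
Let $z\in X$, and assume that $u$, $uv_z\in L^1(X,\nu)$. Then $V_z(u)$ is finite if and
only if there is a real Borel measure $m_z$ on $X$ such that
\begin{equation}
\label{repr}
T_z\varphi=-\int_X\varphi\,dm_z,\quad \varphi\in C^1_b(X).
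\end{equation}
Such a measure is unique, and $|m_z|(X)=V_z(u)$.
\end{Theorem}

In finite dimension this comes from the Riesz Theorem. In infinite dimension closed
balls are not compact, and the point is to obtain a measure that is countably additive
and lives on $X$.

The first results of this type relied on the theory of Dirichlet forms, see
\cite{F,FH} for Gaussian measures and \cite{RZZ} for more general differentiable
measures. Another proof, tailored to the Gaussian case, is in \cite{AMMP}. The work
closest to ours is \cite{DL}. There, functions with bounded support are treated first,
by the Stone--Weierstrass and Riesz Theorems in a weakly compact ball. A general $u$ is
then split over a sequence of annuli by a partition of unity, and a further argument
shows that the total variations of the resulting measures are summable.

Theorem \ref{main} may also be read as the Skorokhod differentiability of the measure
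$u\nu$ along $R^*z$ (see \cite{BPS} for $BV$ functions from this point of view). So, it
can be deduced from Bogachev's criterion in terms of the shifts of a measure
(\cite{B88}, see also the survey \cite{B20}), or from Pachl's theorem on weak sequential
completeness of Radon measures \cite{P}. Either result is needed to show that certain
difference quotients converge to a countably additive measure, which is again the
difficulty above. We use neither of them.

Our argument is the following. We regard $X=\ell^2$ as a subset of the compact space
$K=[-\infty,+\infty]^{\N}$. The Hahn--Banach and Riesz Theorems give a measure $\mu$ on
$K$ that represents $-T_z$ on those test functions which extend continuously to $K$. For
every $\varphi\in C^1_b(X)$, the function
\begin{equation}
\label{idea}
e^{-\eps\|P_nx\|^2}\varphi(P_nx),\qquad P_nx=(x_1,\ldots,x_n,0,0,\ldots),
\end{equation}
has such an extension. When $n\to\infty$ and then $\eps\to0$, it tends to $\varphi$ on
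$X$ and to $0$ on $K\setminus X$. Hence \eqref{repr} holds, with $m_z$ the restriction
of $\mu$ to $X$. We need no decomposition of $u$, no density theorem, no tightness
estimate and no disintegration of $\nu$. The whole proof is contained in Lemma
\ref{approx} and in the few lines that open Section \ref{sectBV}.

The ingredients are classical. Applying the Riesz Theorem in a compactification is an
old method, whose history is recalled in \cite{J}. Aliaga and Perneck\'a \cite{AP}
proved a result in the same spirit as ours: a measure on the uniform compactification of
a complete metric space that induces a weak$^*$ continuous functional on Lipschitz
functions is concentrated on the space itself. The weight $e^{-\eps\|P_nx\|^2}$ is the
usual tool to detect $\ell^2$ inside $\R^{\N}$, for instance in proofs of the
Minlos--Sazonov theorem, and the approximations $\varphi\circ P_n$ are used in \cite{DL}
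too. What seems to be new is the remark that the single family \eqref{idea} at once
discards the mass outside $X$ and reaches every test function. It exploits the Hilbert
structure, and we make no claim about the more general spaces considered in
\cite{F,FH,AMMP,B88}.

The same argument yields the $X$-valued derivative of $u$ directly, without summing its
components. In this way we obtain the characterizations of $BV(X,\nu)$ and of
$BV_0(X,\nu)$ of \cite[Theorems 3.5 and 3.12]{DL}. We do not need the assumption made
there that $u\in L^p(X,\nu)$ for some $p>1$, nor, for $BV_0(X,\nu)$, that $R$ is
self-adjoint with a basis of eigenvectors.

\section{Notation and preliminaries}

\subsection{General notation}

By means of an orthonormal basis we identify $X$ with $\ell^2$, and we define $P_n$ as
in \eqref{idea}. The symbol $\|\cdot\|_\infty$ always means the supremum over $X$. We set
$$K:=[-\infty,+\infty]^{\N},\qquad\text{so that}\qquad
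X=\Big\{x\in K:\;\sum_{k=1}^\infty x_k^2<+\infty\Big\}.$$
With the product topology, $K$ is compact and metrizable. (If $\dim X=d<\infty$, take
$K=[-\infty,+\infty]^d$ and $P_n=I$ throughout.)

For $a\in X$ the function $x\mapsto\sum_k(x_k-a_k)^2$ is Borel from $K$ to
$[0,+\infty]$. Therefore $X$ and its open balls are Borel subsets of $K$. Since $X$ is
separable, the same holds for every Borel subset of $X$. In particular, every Borel
measure on $K$ restricts to a Borel measure on $X$.

\subsection{Real measures and vector measures}

Real measures are finite and countably additive, and $|\mu|$ is the total variation of
$\mu$. A real Borel measure on $X$ is determined by its Fourier transform (e.g.,
\cite[Sect. 7.13]{B07}), and hence by the integrals of the functions in $C^1_b(X)$. The
only existence result that we use is the combination of the Hahn--Banach and Riesz
Theorems (e.g., \cite[Theorems 5.16 and 6.19]{Ru}).

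\begin{Theorem}
\label{Riesz}
Let $E$ be a compact metrizable space, and let $L$ be a linear functional on a subspace
of $C(E)$, with $|Lf|\leq C\sup_E|f|$ for all $f$ in that subspace. Then there is a real
Borel measure $\mu$ on $E$ such that $|\mu|(E)\leq C$ and $Lf=\int_Ef\,d\mu$ for all
such $f$.
\end{Theorem}

We write $\mathcal M(X,X)$ for the space of countably additive $X$-valued Borel measures
$m$ on $X$ with finite total variation $|m|(X)$, and $\langle m,y\rangle$ for the real
measure $A\mapsto\langle m(A),y\rangle$. For bounded Borel functions $f_i$ and
$y_i\in X$ we have
\begin{equation}
\label{easy}
\Big|\sum_{i=1}^k\int_Xf_i\,d\langle m,y_i\rangle\Big|
\leq|m|(X)\,\Big\|\sum_{i=1}^kf_iy_i\Big\|_\infty .
\end{equation}
For simple functions this is immediate from the definition of $|m|$, and the general
case follows by uniform approximation.

\subsection{Test functions}

Let $\mathcal D$ be the space of the functions $f\in C(K)$ whose restriction to $X$
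belongs to $C^1_b(X)$. For such $f$, the symbols $\nabla f$ and $T_zf$ refer to the
restriction.

\begin{Lemma}
\label{approx}
Let $\varphi\in C^1_b(X)$. For $\eps\in(0,1]$, $n\in\N$ and $x\in K$ set
$$\varphi_{\eps,n}(x):=
\begin{cases}
e^{-\eps\|P_nx\|^2}\varphi(P_nx) & \text{if } x_1,\ldots,x_n\in\R,\\
0 & \text{otherwise.}
\end{cases}$$
Then $\varphi_{\eps,n}\in\mathcal D$, and the following statements hold.
\begin{itemize}
\item[(i)] We have $|\varphi_{\eps,n}|\leq\|\varphi\|_\infty$ in $K$. The limit
$\lim_{\eps\to0}\lim_{n\to\infty}\varphi_{\eps,n}(x)$ equals $\varphi(x)$ if $x\in X$,
and it equals $0$ if $x\in K\setminus X$.
\item[(ii)] We have
$\|\nabla\varphi_{\eps,n}\|_\infty\leq\|\nabla\varphi\|_\infty+\|\varphi\|_\infty$, and
$\lim_{\eps\to0}\lim_{n\to\infty}\nabla\varphi_{\eps,n}(x)=\nabla\varphi(x)$ for every
$x\in X$.
\end{itemize}
\end{Lemma}

\begin{proof}
The function $\varphi_{\eps,n}$ depends only on $x_1,\ldots,x_n$. It is continuous where
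these are finite, and
$$|\varphi_{\eps,n}(x)|\leq\|\varphi\|_\infty\,e^{-\eps(x_1^2+\cdots+x_n^2)},
\quad x\in K,$$
with $e^{-\infty}=0$. This estimate shows that $\varphi_{\eps,n}$ is continuous at the
remaining points of $K$, and that $\lim_{n\to\infty}\varphi_{\eps,n}(x)=0$ for
$x\notin X$. On $X$ we have $\varphi_{\eps,n}=\varphi_\eps\circ P_n$, where
$\varphi_\eps(x):=e^{-\eps\|x\|^2}\varphi(x)$. Since $P_nx\to x$, (i) follows. Moreover,
for $x\in X$,
$$\nabla\varphi_{\eps,n}(x)=P_n\nabla\varphi_\eps(P_nx),\qquad
\nabla\varphi_\eps(x)=e^{-\eps\|x\|^2}\big(\nabla\varphi(x)-2\eps\varphi(x)x\big).$$
As $2\eps re^{-\eps r^2}\leq\sqrt\eps\leq1$ for $r\geq0$, we get the bound in (ii), and
$\varphi_{\eps,n}\in\mathcal D$. Since $\nabla\varphi_\eps$ is continuous,
$\nabla\varphi_{\eps,n}(x)\to\nabla\varphi_\eps(x)$ as $n\to\infty$. Finally,
$\nabla\varphi_\eps(x)\to\nabla\varphi(x)$ as $\eps\to0$.
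\end{proof}

\section{$BV$ functions}
\label{sectBV}

We begin with the derivative along a single direction.

\begin{proof}[Proof of Theorem \ref{main}]
There is at most one measure satisfying \eqref{repr}, because $C^1_b(X)$ determines
measures. If there is one, then clearly $V_z(u)\leq|m_z|(X)$.

Assume now that $V_z(u)<+\infty$. Then $|T_zf|\leq V_z(u)\sup_K|f|$ for
$f\in\mathcal D$. By Theorem \ref{Riesz} there is a real Borel measure $\mu$ on $K$ such
that $|\mu|(K)\leq V_z(u)$ and $T_zf=-\int_Kf\,d\mu$ for $f\in\mathcal D$. In
particular, for every $\varphi\in C^1_b(X)$,
$$\int_Xu\,(\langle R\nabla\varphi_{\eps,n},z\rangle-v_z\varphi_{\eps,n})\,d\nu
=-\int_K\varphi_{\eps,n}\,d\mu .$$
By Lemma \ref{approx}, the first integrand is dominated by a fixed multiple of
$|u|+|uv_z|$, and the second one by $\|\varphi\|_\infty$. Letting $n\to\infty$ and then
$\eps\to0$, the same lemma and the Dominated Convergence Theorem give
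$$T_z\varphi=-\int_X\varphi\,d\mu .$$
So the restriction $m_z$ of $\mu$ to $X$ satisfies \eqref{repr}, and
$V_z(u)\leq|m_z|(X)\leq|\mu|(K)\leq V_z(u)$.
\end{proof}

\begin{Remark}
{\em (a) We did not have to prove that $\mu$ is concentrated on $X$. This comes for
free from the last chain of inequalities.

(b) The direction of differentiation plays no role. The proof applies without changes
to any functional
$\varphi\mapsto\int_X(\langle\nabla\varphi,\Phi\rangle+g\varphi)\,d\lambda$ that is
bounded in the sup norm, where $\lambda$ is a finite nonnegative Borel measure,
$\Phi\in L^1(X,\lambda;X)$ and $g\in L^1(X,\lambda)$.}
\end{Remark}

We turn to vector measures. From now on we assume that
\begin{equation}
\label{integr}
u\in L^1(X,\nu),\qquad uv_z\in L^1(X,\nu)\quad\text{for all } z\in X.
\end{equation}
Under the assumptions on $v_z$ made in \cite{DL}, this is true whenever
$u\in L^p(X,\nu)$ with $p>1$. To treat two notions of variation together, for
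$S\in\mathcal L(X)$ we set
$$V^S(u):=\sup\Big\{\sum_{i=1}^kT_{z_i}f_i:\;k\in\N,\;f_i\in C^1_b(X),\;z_i\in X,\;
\Big\|\sum_{i=1}^kf_i\,Sz_i\Big\|_\infty\leq1\Big\}.$$
We shall repeat the previous proof, with $K$ replaced by the product of $K$ and the unit
ball. This way of reducing vector functionals to scalar ones is borrowed from Hensgen's
proof of Singer's representation theorem \cite{H}.

\begin{Proposition}
\label{vector}
Let \eqref{integr} hold, and let $S\in\mathcal L(X)$ have dense range. Then $V^S(u)$ is
finite if and only if there is $m\in\mathcal M(X,X)$ such that
\begin{equation}
\label{reprS}
T_z\varphi=-\int_X\varphi\,d\langle m,Sz\rangle,\quad z\in X,\;\varphi\in C^1_b(X).
\end{equation}
Such a measure is unique, and $|m|(X)=V^S(u)$.
\end{Proposition}

\begin{proof}
Formula \eqref{reprS} determines $\langle m,y\rangle$ for $y$ in a dense set, hence it
determines $m$. By \eqref{easy}, it also implies $V^S(u)\leq|m|(X)$.

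Let $V^S(u)<+\infty$. We denote by $B$ the closed unit ball of $X$ with the weak
topology, which is compact and metrizable. The functions
$$G(x,w)=\sum_{i=1}^kf_i(x)\langle w,Sz_i\rangle,\qquad
k\in\N,\;f_i\in\mathcal D,\;z_i\in X,$$
form a subspace of $C(K\times B)$. By homogeneity,
$$\Big|\sum_{i=1}^kT_{z_i}f_i\Big|\leq V^S(u)\Big\|\sum_{i=1}^kf_i\,Sz_i\Big\|_\infty
\leq V^S(u)\sup_{K\times B}|G| .$$
Thus $G\mapsto-\sum_iT_{z_i}f_i$ is a well defined linear functional on this subspace,
with norm at most $V^S(u)$. Theorem \ref{Riesz} represents it by a measure $\mu$ on
$K\times B$ with $|\mu|(K\times B)\leq V^S(u)$. We take
$G(x,w)=\varphi_{\eps,n}(x)\langle w,Sz\rangle$, and we let $n\to\infty$ and then
$\eps\to0$. By Lemma \ref{approx} and dominated convergence we obtain
\begin{equation}
\label{lift}
T_z\varphi=-\int_{X\times B}\varphi(x)\langle w,Sz\rangle\,\mu(dx,dw),
\quad z\in X,\;\varphi\in C^1_b(X).
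\end{equation}
For every Borel set $A\subset X$, define $m(A)\in X$ by
$$\langle m(A),y\rangle=\int_{A\times B}\langle w,y\rangle\,\mu(dx,dw),\quad y\in X.$$
Then $m$ is additive and $\|m(A)\|\leq|\mu|(A\times B)$. Therefore $m$ is countably
additive and $|m|(X)\leq V^S(u)$, while \eqref{lift} is exactly \eqref{reprS}.
\end{proof}

\begin{Definition}
Following \cite{DL}, a function $u$ satisfying \eqref{integr} is said to belong to
$BV(X,\nu)$ if \eqref{reprS} holds with $S=I$ for some $m\in\mathcal M(X,X)$. Its total
variation is $V(u):=V^I(u)$.
\end{Definition}

This is the quantity $V(u)$ of \cite{DL}, where $-\sum_iT_{z_i}f_i$ is written as
$\int_Xu\,M^*F\,d\nu$ with $F=\sum_if_iz_i$; the sign does not affect the supremum.
Proposition \ref{vector} with $S=I$ gives the following result.

\begin{Theorem}
Under assumption \eqref{integr}, $u\in BV(X,\nu)$ if and only if $V(u)<+\infty$, and
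then $|m|(X)=V(u)$.
\end{Theorem}

\subsection{Other classes of $BV$ functions}

Assume that $R$ is one to one, so that $R^*$ has dense range. A second class is obtained
if the gradient of $u$ is measured in place of its image under $R$.

\begin{Definition}
A function $u$ satisfying \eqref{integr} is said to belong to $BV_0(X,\nu)$ if there is
$m_0\in\mathcal M(X,X)$ such that
$$\int_Xu\,(\langle\nabla\varphi,R^*z\rangle-v_z\varphi)\,d\nu
=-\int_X\varphi\,d\langle m_0,R^*z\rangle,\quad z\in X,\;\varphi\in C^1_b(X).$$
We set $V_0(u):=V^{R^*}(u)$.
\end{Definition}

When $R=R^*$, the substitution $y=Rz$ shows that these are the space $BV_0(X,\nu)$ and
the variation $V_0(u)$ of \cite[Sect. 3.1]{DL}. Proposition \ref{vector} with $S=R^*$
gives our last statement.

\begin{Theorem}
Let $R$ be one to one. Under assumption \eqref{integr}, $u\in BV_0(X,\nu)$ if and only
if $V_0(u)<+\infty$, and then $|m_0|(X)=V_0(u)$.
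\end{Theorem}

\end{document}
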